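\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}\,}
\def\P{{\mathbb P}}
\def\sF{{\mathcal F}}
\def\sG{{\mathcal G}}
\def\eps{\varepsilon}
\def\angel#1{\langle #1\rangle}

\begin{document}

\title{A test for pathwise uniqueness for stochastic differential
equations with sticky points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $dX_t=\sigma(X_t)\,dW_t$ among processes with a prescribed speed
measure. Assuming no regularity of $\sigma$, we show that there is no strong
solution if the speed measure has a singular part, or if one of two explicit
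series converges at some point. When $\sigma$ is non-negative and is regular
off a closed countable set, these are the only obstructions to pathwise
uniqueness.
\end{abstract}

\section{Introduction}

Let $\sigma:\R\to\R$ be a Borel function with $\sigma^{-2}$ locally
integrable, let $W$ be a Brownian motion, and consider
\begin{equation}\label{sde}
dX_t=\sigma(X_t)\,dW_t.
\end{equation}
The set $Z=\{\sigma=0\}$ has Lebesgue measure zero, but a solution is free to
linger there. If we prescribe how long it lingers, is it determined by $W$?

To make the question precise, take a locally finite measure $\nu$ carried by
$Z$ and require that
\begin{equation}\label{side}
\int_0^t1_Z(X_u)\,du=\int\ell^y_t(X)\,\nu(dy),
\end{equation}
where $\ell^y_t(X)$ is the local time of $X$. This says that $X$ has speed
measure
\begin{equation}\label{speed}
m(dy)=1_{(y\notin Z)}\,\sigma(y)^{-2}\,dy+\nu(dy),
\end{equation}
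and it determines the law of $(X,W)$. When $\nu=0$ we are asking that $X$
spend zero time in $Z$.

Two known cases point in opposite directions. For $\sigma(x)=|x|^\alpha$ with
$0<\alpha<1/2$ and $\nu=0$, Bass, Burdzy, and Chen \cite{BBC} proved pathwise
uniqueness. For $\sigma(x)=1_{(x\ne0)}$ and $\nu=\gamma\delta_0$ with
$\gamma>0$, Bass \cite{Bass} proved that pathwise uniqueness fails and that
there is no strong solution. We give a criterion that contains both.

We show first that Bass's conclusion holds for \emph{every} $\sigma$ as above
and \emph{every} $\nu\ne0$ (Theorem \ref{T-sing}). The measure $\nu$ need not
have atoms, and its support may be the whole line.

There is a second obstruction, which can occur when $\nu=0$. For $a\in\R$ and
$r>0$ let
$$s(r)=\inf\{s>0:\ s\,m([a-s,a+s])\ge r\,m((a,a+r])\},$$
and with $r_k=2^{-k}$ put
\begin{equation}\label{J}
J_+(a)=\sum_{k=0}^\infty\frac{s(r_k)}{r_k}\cdot
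\frac{m((a+r_{k+1},a+r_k])}{m((a,a+r_k])}.
\end{equation}
Let $J_-(a)$ be the same series for the reflection of $m$ about $a$.
Informally, $s(r)$ is the typical displacement from $a$ during the time that an
excursion to the right needs to reach height $r$. When $J_+(a)<\infty$, the
point $a$ is sticky as seen from the right, even if no time is spent at $a$.
We prove that if $J_+(a)$ or $J_-(a)$ is finite for a single $a$, then there is
no strong solution. In fact, no Brownian filtration of any finite dimension
then carries a local martingale with speed measure $m$ (Theorem
\ref{T-point}).

Our main result, Theorem \ref{T-main}, adds the converse. Suppose $\sigma\ge0$
satisfies Le Gall's condition locally outside a closed countable set $F$; it is
enough that $\sigma$ be positive and $C^1$ there. Then pathwise uniqueness
holds, and a strong solution exists, if and only if
$$\nu=0\qquad\text{and}\qquad J_+(a)=J_-(a)=\infty\ \text{ for all }a\in F.$$
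For example, if $\sigma(x)=|x|^{\alpha_+}$ for $x>0$ and
$\sigma(x)=|x|^{\alpha_-}$ for $x<0$, with $0<\alpha_\pm<1/2$, then solutions
spending zero time at $0$ are pathwise unique exactly when
$\alpha_+=\alpha_-$.

These results bear on the two problems posed in \cite{BBC}. Problem 1 there
asks whether solutions spending zero time in $Z$ are pathwise unique when
$\sigma$ is bounded and is smooth off $Z$. If $\sigma$ may change sign,
Tanaka's equation is a counterexample. We show that the answer is no even for
continuous $\sigma\ge0$ with a single zero, and we decide the question for each
such $\sigma\ge0$ whose zero set is closed and countable. Problem 2 asks about
$\sigma(x)=|x|^\alpha$ with $\nu=\lambda\delta_0$. Pathwise uniqueness fails
for every $\lambda>0$.

For reflecting sticky Brownian motion, the absence of a strong solution is due
to Chitashvili \cite{Chit}. Warren found the conditional law of that process
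given $W$ \cite{W97} and proved that its filtration is not cosy, hence not
Brownian \cite{W99}; see also \cite{HCA}. Engelbert and Peskir \cite{EP}
obtained the two-sided result independently of \cite{Bass}, and \eqref{side}
follows their formulation. These papers concern Brownian motion with one sticky
point. Larger sticky sets are treated in \cite{FGS} and \cite{Jaf}, where the
results are on weak existence and uniqueness in law. Barlow \cite{Barlow} found
continuous coefficients, bounded between positive constants, with no strong
solution. His examples show that the converse above needs some regularity
hypothesis.

Several ideas below are borrowed. Comparing a process with a copy driven by a
slightly altered Brownian motion is Tsirelson's method \cite{Ts}, which Warren
applied to a sticky point in \cite{W99}. For singular $m$ we use the
conditional law of $X$ given $W$, as in Le Jan and Raimond \cite{LJR}, together
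with the duality of monotone processes and flows \cite{Sieg,WW}. The plan of
proving uniqueness by matching excursions comes from \cite{BBC}, although we
replace the scaling arguments of that paper by It\^o's formula and balayage.
The series \eqref{J} resembles Bertoin's test for L\'evy processes
\cite{Bertoin}, which we do not use.

Section \ref{S-prelim} fixes notation and Section \ref{S-law} treats uniqueness
in law. The two obstructions are established in Sections \ref{S-point} and
\ref{S-sing}. Section \ref{S-est} contains the estimates for the converse,
which is proved, with examples, in Section \ref{S-PU}.

\section{Preliminaries}\label{S-prelim}

Our reference for stochastic calculus is \cite{RY}. Filtrations satisfy the
usual conditions. Local times of a continuous semimartingale $U$ are normalized
by $dU^+=1_{(U>0)}\,dU+\frac12\,d\ell^0(U)$. In particular,
\begin{equation}\label{pos}
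1_{(U=0)}\,dU=\tfrac12\,d\ell^0(U)\ge0\qquad\text{if }U\ge0.
\end{equation}

The measure $m$ in \eqref{speed} is finite and positive on bounded open
intervals, and $\sigma(y)^2m(dy)=dy$. A continuous local martingale $X$
\emph{has speed measure $m$} if
\begin{equation}\label{occ}
\int_0^t\varphi(X_u)\,du=\int\varphi(y)\,\ell^y_t(X)\,m(dy)
\end{equation}
for all $t$ and all Borel $\varphi\ge0$. It suffices to check $\varphi=1$. This
agrees with the definition by exit times in \cite{Bass}: one implication
follows from \cite[Theorem 4.1]{Bass}, the other from Tanaka's formula and
optional stopping. Given \eqref{sde}, the occupation times formula shows that
\eqref{occ} is equivalent to \eqref{side}.

From now on a \emph{solution} is a continuous adapted process satisfying
\eqref{sde} and \eqref{occ}, where $W$ is a Brownian motion for the given
filtration. It is \emph{strong} if it is adapted to the filtration generated by
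$W$. \emph{Pathwise uniqueness} from $x_0$ means that two solutions started at
$x_0$, with the same filtration and the same $W$, coincide.

We often have two continuous local martingales $X,Y$ in one filtration, both
with speed measure $m$ and both started at $x_0\in(-K,K)$. We then write
$$\tau=\inf\{t:|X_t|\vee|Y_t|=K\}.$$
Tanaka's formula gives
\begin{equation}\label{ltbd}
\E\ell^y_\tau(X)\le2K,\qquad \E\ell^0_\tau(X)^2\le4K^2,
\end{equation}
and the same for $Y$. By \eqref{occ}, $\E\tau\le2Km([-K,K])<\infty$. The symbol
$\doteq$ denotes equality of differentials up to terms in $dX$ and $dY$ whose
integrands are bounded on $[0,\tau]$. Such terms have mean zero.

By translation and reflection it is enough to study $J_+(0)$. Set
$$I_k=(r_{k+1},r_k],\quad b_k=m(I_k),\quad \mu_k=m((0,r_k]),\quad
s_k=s(r_k),\quad f_k=\frac{s_k}{r_k\mu_k}.$$
Then $\mu_n=\sum_{k\ge n}b_k$ and $J_+(0)=\sum_kf_kb_k$.

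\begin{lemma}\label{L-series}
The sequence $f_k$ is non-decreasing, and
\begin{equation}\label{fk}
\frac1{m([-s_k,s_k])}\le f_k\le\frac1{m((-s_k,s_k))}.
\end{equation}
If $m(\{0\})>0$, then $J_+(0)<\infty$. If $m([-r,r])\le C\,m((0,r])$ for some
$C$ and all small $r$, then $J_+(0)=\infty$.
\end{lemma}

\begin{proof}
The function $s\mapsto s\,m([-s,s])$ is increasing and right continuous, with
left limits $s\,m((-s,s))$. This gives \eqref{fk} and $0<s_k\le r_k$. Let
$\lambda=r_k\mu_k/(r_{k+1}\mu_{k+1})\ge1$. Then
$\lambda s_{k+1}\,m([-\lambda s_{k+1},\lambda s_{k+1}])\ge r_k\mu_k$, so
$s_k\le\lambda s_{k+1}$, which is $f_k\le f_{k+1}$.

If there is an atom at $0$, then $J_+(0)\le\mu_0/m(\{0\})$ by \eqref{fk}. Under
the last hypothesis, \eqref{fk} gives $f_k\ge1/(C\mu_k)$ for large $k$.
Finally, $\sum b_k/\mu_k=\infty$, because
$\prod(1-b_k/\mu_k)=\lim\mu_k/\mu_0=0$.
\end{proof}

Constants written $c$ depend only on $K$ and need not be the same at each
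occurrence.

\section{Uniqueness in law}\label{S-law}

The material of this section is standard; compare \cite{Bass,Cherny,EP}. We
include the argument because we need it for general $\sigma$ and $\nu$.

\begin{theorem}\label{T-law}
For each $x$ there is a solution started at $x$. The law $\P^x$ of $(X,W)$ is
unique and is measurable in $x$. For any solution and any finite stopping time
$S$, the conditional law of $(X_{S+\cdot},W_{S+\cdot}-W_S)$ given $\sF_S$ is
$\P^{X_S}$.
\end{theorem}

\begin{proof}
Let $\beta$ and $V$ be independent Brownian motions. The process
$A_u=\int\ell^{y-x}_u(\beta)\,m(dy)$ is continuous and increases strictly to
infinity. Put $X_t=x+\beta(A^{-1}_t)$. This local martingale satisfies
\eqref{occ}, so $d\angel X_t=\sigma(X_t)^2\,dt$. By L\'evy's theorem,
\begin{equation}\label{Wdef}
W_t=\int_0^t1_{(X_u\notin Z)}\,\sigma(X_u)^{-1}\,dX_u
+\int_0^t1_Z(X_u)\,dV_u
\end{equation}
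is a Brownian motion, and \eqref{sde} holds. Let $\P^x$ be the law of this
pair.

Conversely, given a solution, take an independent Brownian motion $W'$ and set
$dV=1_Z(X)\,dW+1_{(X\notin Z)}\,dW'$. Then $V$ is a Brownian motion,
$\angel{X,V}=0$, and \eqref{Wdef} holds. Write $X_t=X_0+\beta(\angel X_t)$ with
$\beta$ a Brownian motion. By \eqref{occ}, $\angel X=A^{-1}$, where $A$ is as
above with $x=X_0$. By Knight's theorem, $(\beta,V)$ is a planar Brownian
motion independent of $\sF_0$. So $(X,W)$ has conditional law $\P^{X_0}$. For
general $S$, apply this to the shifted solution.
\end{proof}

Condition \eqref{occ} involves only the law of $X$, so the Yamada--Watanabe
argument applies (see \cite{Kurtz}): pathwise uniqueness from $x_0$ implies
that there is a strong solution from $x_0$. Conversely, if $\Psi(W)$ is a
strong solution from $x_0$, then by Theorem \ref{T-law} every solution from
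$x_0$ equals $\Psi(W)$. Thus \emph{strong existence and pathwise uniqueness are
equivalent}.

Under $\P^x$, $X$ is the regular diffusion on natural scale with speed measure
$m$. Let $P_t$ be its semigroup. We need these classical facts; see
\cite[Chapter 4]{IM} or \cite[Chapter II]{BS}.
\begin{enumerate}
\item[(D1)] For $t>0$, $P_t$ has a strictly positive, symmetric, jointly
continuous density with respect to $m$. Hence $m$ is invariant, and $P_t\varphi$
is continuous for bounded Borel $\varphi$.
\item[(D2)] For bounded Borel $\varphi$, the resolvent
$\int_0^\infty e^{-t}P_t\varphi\,dt$ is locally a difference of convex
functions, and so is locally absolutely continuous.
\item[(D3)] If $\varphi$ is bounded and non-decreasing, so is $P_t\varphi$.
\end{enumerate}

\section{Points where the series converges}\label{S-point}

We begin with a bound that holds however $X$ and $Y$ are coupled.

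\begin{lemma}\label{L-upper}
Let $X,Y$, and $\tau$ be as in Section \ref{S-prelim}. For each $n\ge0$,
$$\E\int_0^\tau1_{(0<X_t\le r_{n+1})}\,d\ell^0_t(Y)\le c\sum_{k\ge n}f_kb_k.$$
\end{lemma}

\begin{proof}
For $s>0$ let
$$\psi(y)=|y|-\frac1{m([-s,s])}\int_{[-s,s]}|y-z|\,m(dz).$$
Then $|\psi|\le s$, and by \eqref{occ},
$d\psi(Y)\doteq d\ell^0(Y)-1_{[-s,s]}(Y)\,dt/m([-s,s])$. So for stopping times
$S\le T\le\tau$,
\begin{equation}\label{ST}
\E[\ell^0_T(Y)-\ell^0_S(Y)]\le2s\,\P(S<\tau)+\frac{\E[T-S]}{m([-s,s])}.
\end{equation}

Let $0<2p\le q\le1$. Set $T_0=0$ and
\begin{align*}
S_i&=\tau\wedge\inf\{t\ge T_{i-1}:X_t\in[p,q/2]\},\\
T_i&=\tau\wedge\inf\{t\ge S_i:X_t\notin(0,q)\}.
\end{align*}
If $i\ge2$ and $S_i<\tau$, then on $[T_{i-1},S_i]$ the process $X$ makes an
upcrossing of $[0,p]$ or a downcrossing of $[q/2,q]$. Doob's inequalities give
$\sum_i\P(S_i<\tau)\le c/p$. By \eqref{occ} and \eqref{ltbd},
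$\sum_i\E[T_i-S_i]\le2Km((0,q])$. Summing \eqref{ST},
\begin{equation}\label{band}
\E\int_0^\tau1_{[p,q/2]}(X_t)\,d\ell^0_t(Y)
\le c\Big(\frac sp+\frac{m((0,q])}{m([-s,s])}\Big).
\end{equation}

Now let $n_0=n$, $n_{j+1}=\min\{k>n_j:\mu_k\le\mu_{n_j}/2\}$, and
$k_j=n_{j+1}-1$. Then $k_j\ge n_j$ and $\mu_{k_j}>\mu_{n_j}/2$. Use
\eqref{band} with
$$q=r_{n_j},\qquad p=r_{n_{j+1}}/2=r_{k_j}/4,\qquad s=s_{k_j}.$$
By \eqref{fk} its right side is at most $cf_{k_j}\mu_{k_j}$. As $j$ varies, the
intervals $[p,q/2]$ cover $(0,r_{n+1}]$. Since
$\mu_{k_{j+2}}\le\mu_{n_j}/4<\mu_{k_j}/2$ and $f_k$ is non-decreasing,
$$f_{k_j}\mu_{k_j}\le2f_{k_j}(\mu_{k_j}-\mu_{k_{j+2}})
\le2\sum_{k_j\le k<k_{j+2}}f_kb_k.$$
Summing over $j$ finishes the proof.
\end{proof}

\begin{theorem}\label{T-point}
Suppose $J_+(a)<\infty$ or $J_-(a)<\infty$ for some $a$. Let $B$ be a Brownian
motion in $\R^d$. Then no continuous local martingale of the filtration
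generated by $B$ has speed measure $m$. In particular, for every starting
point there is no strong solution and pathwise uniqueness fails.
\end{theorem}

\begin{proof}
We may assume $J_+(0)<\infty$. Suppose $X=\Psi(B)$ is such a local martingale.
It starts at a constant $x_0$ and is a stochastic integral with respect to $B$.
Fix $K>|x_0|$.

\emph{Step 1.} Let $B'$ be an independent copy of $B$, and for $\eps>0$ let
$$dB^\eps_t=1_{(X_t\notin(0,\eps))}\,dB_t+1_{(X_t\in(0,\eps))}\,dB'_t,
\qquad Y=\Psi(B^\eps).$$
In the filtration of $(B,B')$, $B^\eps$ is a Brownian motion and $Y$ is a
stochastic integral with respect to it. So $X$ and $Y$ are local martingales
with speed measure $m$ in this filtration, and
\begin{equation}\label{orth}
1_{(0<X_t<\eps)}\,d\angel{X,Y}_t=0.
\end{equation}

As $\eps\to0$, $\E\int_0^t1_{(0<X_u<\eps)}\,du\to0$ for each $t$. Hence
$B^\eps\to B$ locally uniformly in probability. By Lusin's theorem, $\Psi$ is
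uniformly continuous on compact sets of Wiener measure arbitrarily close to
$1$. Since $B^\eps$ and $B$ have the same law, $Y\to X$ locally uniformly in
probability. The time $\tau$ is at most the exit time of $X$ from $(-K,K)$,
which does not depend on $\eps$. Therefore
\begin{equation}\label{close}
\Delta:=\sup_{t\le\tau}|X_t-Y_t|\to0\quad\text{in probability.}
\end{equation}

\emph{Step 2.} For $\eta>0$ and $x,y\ge0$ let $\Sigma=\eta+x+y$ and
$\Phi(x,y)=xy/\Sigma$. Then $\Phi_x(0,y)=y/(\eta+y)\le1_{(y>0)}$, and
$$\Phi_{xx}\le-\frac{2y^2}{\Sigma^3},\qquad
\Phi_{yy}\le-\frac{2x^2}{\Sigma^3},\qquad
\Phi_{xy}=\frac{2xy}{\Sigma^3}+\frac\eta{\Sigma^2}.$$
Apply It\^o's formula to $\Phi(X^+,Y^+)$. The quadratic form
$y^2\,d\angel{X^+}-2xy\,d\angel{X^+,Y^+}+x^2\,d\angel{Y^+}$ is non-negative, so
the second order terms are at most $\eta\Sigma^{-2}\,d\angel{X^+,Y^+}$. By
\eqref{orth} this vanishes unless $X\ge\eps$. Its integral over $[0,\tau]$
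therefore has mean at most $\eta K^2/\eps^2$. Letting $\eta\to0$ with $\eps$
fixed, and reading $0/0$ as $0$, we obtain
\begin{equation}\label{key}
\E\frac{X_\tau^+Y_\tau^+}{X_\tau^++Y_\tau^+}\le\frac{x_0^+}2
+\frac12\E\int_0^\tau1_{(Y_t>0)}\,d\ell^0_t(X)
+\frac12\E\int_0^\tau1_{(X_t>0)}\,d\ell^0_t(Y).
\end{equation}

\emph{Step 3.} Let $\eps\to0$. By Lemma \ref{L-upper}, for every $n$ the last
expectation in \eqref{key} is at most
$$c\sum_{k\ge n}f_kb_k+\E[\ell^0_\tau(Y);\,\Delta>r_{n+1}].$$
The second term tends to $0$ by \eqref{ltbd} and \eqref{close}, and the first
is small for large $n$. So this expectation tends to $0$, as does the one with
$X$ and $Y$ interchanged.

The ratio on the left of \eqref{key} differs from $X_\tau^+/2$ by at most
$\Delta/2$. Also $\E X_\tau^+=(x_0+\E|X_\tau|)/2$ and
$K-\Delta\le|X_\tau|\le K$. In the limit, \eqref{key} becomes
$(x_0+K)/4\le x_0^+/2$. This is false because $K>|x_0|$.
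\end{proof}

By Lemma \ref{L-series}, the theorem applies whenever $m$ has an atom. In
particular it contains \cite[Theorems 8.1 and 8.2]{Bass}.

\section{Singular speed measures}\label{S-sing}

A singular measure need not have a point where one of the series converges
(Remark \ref{R-doubling}), so a different argument is required. We construct a
martingale of the time-reversed Brownian motion. If there were a strong
solution, this martingale would have no local time on a set of levels of
positive Lebesgue measure.

For $t>0$ and $z\in\R$, choose a version $u_{t,z}(x,W)$ of
$\P^x(X_t>z\mid W)$ that takes values in $[0,1]$ and is jointly measurable in
$x$ and the path. We may take it to depend only on the path on $[0,t]$, since
the later increments of $W$ are independent of $\sF_t$.

Let $W$ be a Brownian motion and let $\{\sG_t,\,t\le1\}$ be the filtration
generated by the Brownian motion $W_1-W_{1-t}$. Set $v_0=h=1_{(0,\infty)}$, and
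for $0<t\le1$ set
$$v_t(x)=u_{t,0}(x,\,W_{1-t+\cdot}-W_{1-t}).$$
This is $\sG_t$-measurable and has mean $P_th(x)$. Define
$$N_t=\int(h(x)-v_t(x))\,m(dx).$$

\begin{lemma}\label{L-mart}
$N$ is a martingale with respect to $\{\sG_t\}$, and $N_0=0$.
\end{lemma}

\begin{proof}
For each $x$ the sign of $h(x)-v_t(x)$ is not random, so
\begin{equation}\label{flux}
\E\int|h-v_t|\,dm=\int_{x>0}\P^x(X_t\le0)\,m(dx)
+\int_{x\le0}\P^x(X_t>0)\,m(dx).
\end{equation}
Let $T$ be the hitting time of $0$ and
$\kappa=\int_0^1\P^0(|X_u|\le1)\,du>0$. The strong Markov property gives
$$\kappa\,\P^x(T\le t)\le\int_0^{t+1}\P^x(|X_u|\le1)\,du.$$
Since $m$ is invariant, \eqref{flux} is at most $(t+1)m([-1,1])/\kappa<\infty$.
By the symmetry in (D1), the two terms on its right are equal. That is,
$\int(h-P_th)\,dm=0$.

Let $s<t$. Under $\P^x$, the increments $W'$ of the driving Brownian motion on
$[t-s,t]$ are independent of $X_{t-s}$. By Theorem \ref{T-law},
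$$\P^x(X_t>0\mid W')=\int P_{t-s}(x,dy)\,u_{s,0}(y,W'),$$
with $u_{0,0}=h$. In the present notation this says
$\E[v_t(x)\mid\sG_s]=P_{t-s}v_s(x)$. Using the invariance of $m$ again,
$$\E[N_t\mid\sG_s]=\int(h-P_{t-s}h)\,dm+\int P_{t-s}(h-v_s)\,dm=N_s.
\qedhere$$
\end{proof}

Let $M(x)=m((0,x])$ for $x\ge0$ and $M(x)=-m((x,0])$ for $x<0$. Define
$M(\pm\infty)$ as limits.

\begin{lemma}\label{L-dual}
Suppose $m$ has no atoms and there is a strong solution from some $x_0$. Then
for each $t\in(0,1]$ there is a random variable $R_t\in[-\infty,\infty]$ such
that $N_t=M(R_t)$ a.s.\ and $\P(R_t\le x)=P_th(x)$ for all $x\in\R$.
\end{lemma}

\begin{proof}
Let $A$ be the Borel set of $x$ such that $u_{t,z}(x,W)\in\{0,1\}$ a.s.\ for
all rational $t>0$ and $z$. This is the set of points from which there is a
strong solution. For the solution from $x_0$, let $W'=W_{1+\cdot}-W_1$. By
Theorem \ref{T-law},
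$$\P(X_{1+t}>z\mid\sF_1,W')=u_{t,z}(X_1,W').$$
The left side is $0$ or $1$, and $W'$ is independent of $X_1$. So $X_1\in A$
a.s., and (D1) gives $m(A^c)=0$.

Let $x<y$ be in $A$, and let $X^x,X^y$ be the strong solutions driven by one
Brownian motion. The process that follows $X^y$ until the two meet and follows
$X^x$ afterwards is a solution from $y$. By pathwise uniqueness it equals
$X^y$. Hence $X^x\le X^y$. It follows that $v_t(x)$ and $v_t(y)$ lie in
$\{0,1\}$ and that $v_t(x)\le v_t(y)$, a.s.

Take a countable set $D\subset A$ that is dense in $\R$, and let
$R_t=\inf\{x\in D:v_t(x)=1\}$. For each $x\in A$,
$$1_{(R_t<x)}\le v_t(x)\le1_{(R_t\le x)}\qquad\text{a.s.}$$
Taking expectations and using the continuity of $P_th$ gives the law of $R_t$.
By Fubini's theorem, almost surely $v_t=1_{(R_t,\infty)}$ $m$-a.e. Thus
$N_t=M(R_t)$.
\end{proof}

\begin{theorem}\label{T-sing}
If $\nu\ne0$, then for every starting point there is no strong solution and
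pathwise uniqueness fails.
\end{theorem}

\begin{proof}
By Theorem \ref{T-point} we may assume that $m$ has no atoms. Then $M$ is a
homeomorphism of $\R$ onto an open interval, and $M(Z)$ has Lebesgue measure
$m(Z)=\nu(\R)>0$. Suppose there is a strong solution.

By (D3), for each $t>0$ the function $P_th$ is the distribution function of a
measure $\lambda_t$ on $\R$. By (D2), $\int_0^\infty e^{-t}\lambda_t\,dt$ is
absolutely continuous. As $Z$ is Lebesgue null, Lemma \ref{L-dual} gives
$$\P(N_t\in M(Z))=\lambda_t(Z)=0\qquad\text{for a.e. }t\le1.$$
Because $\{\sG_t\}$ is a Brownian filtration, $N$ has a continuous version with
$d\angel N_t\ll dt$. Therefore
\begin{equation}\label{nolt}
\int_{M(Z)}\ell^y_1(N)\,dy=\int_0^11_{M(Z)}(N_t)\,d\angel N_t=0
\qquad\text{a.s.}
\end{equation}

On the other hand, let $y=M(x)$ with $x\in\R$. By (D1), $0<P_1h(x)<1$. So by
Lemma \ref{L-dual}, $N_1-y$ takes both signs with positive probability.
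Tanaka's formula, localized and using the uniform integrability of $N$ on
$[0,1]$, gives
$$\E\ell^y_1(N)=\E|N_1-y|-|\E N_1-y|>0.$$
This holds for every $y\in M(Z)$, which contradicts \eqref{nolt}.
\end{proof}

\begin{remark}\label{R-doubling}
There are singular measures $\nu$ on $\R$ that give comparable mass to any two
adjacent intervals of equal length \cite{BA}. Let $Z$ be a Lebesgue null Borel
set carrying such a $\nu$, and let $\sigma=1_{Z^c}$. By Lemma \ref{L-series},
$J_+(a)=J_-(a)=\infty$ for every $a$. So Theorem \ref{T-sing} is not a
consequence of Theorem \ref{T-point}.
\end{remark}

\section{Some estimates}\label{S-est}

Let $A$ be a Borel set. We say that \emph{solutions do not separate in $A$} if
the following holds. Whenever $X,Y$ are solutions with the same filtration and
the same $W$, and $S$ is a stopping time, the time
$S'=\inf\{t\ge S:X_t\ne Y_t\}$ satisfies
$$\P(S'<\infty,\ X_{S'}=Y_{S'}\in A)=0.$$
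This property is preserved by countable unions.

Throughout this section we assume that $\sigma\ge0$, that $J_+(0)=\infty$, and
that solutions do not separate in $[-K,K]\setminus\{0\}$. By Lemma
\ref{L-series}, $m(\{0\})=0$. Let $X,Y$ be solutions with the same $W$ and
$X_0=Y_0=0$. Taking for $S$ the first meeting time after each rational time, we
see that almost surely
\begin{equation}\label{absorb}
\begin{gathered}
\text{on any subinterval of $[0,\tau]$ on which $X\ne0$,}\\
\text{once $X$ and $Y$ meet they remain equal.}
\end{gathered}
\end{equation}

Let $g_t=\sup\{u<t:X_u=0\}$, with $g_0=0$, and define
$$\xi_t=1_{(Y_{g_t}=0)},\qquad H_t=(X_t^+-Y_t^+)^+.$$
Thus $\xi$ marks the excursions of $X$ that begin when $Y$ is also at $0$. At
all but countably many zeros of $X$ we have $g_t=t$, and so
$\xi_t=1_{(Y_t=0)}$.

If $U$ is a continuous semimartingale that vanishes whenever $X$ does, the
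balayage formula of Az\'ema and Yor (see \cite[Section VI.4]{RY}) states that
$\xi$ is predictable and
\begin{equation}\label{bal}
\xi_tU_t=\int_0^t\xi_u\,dU_u.
\end{equation}
We recall why. Replace $1_{(Y=0)}$ by $1_{[0,S]}$ for a stopping time $S$. Then
$\xi=1_{[0,T]}$ with $T=\inf\{t>S:X_t=0\}$, and both sides equal
$U_{t\wedge T}$. The monotone class theorem does the rest.

We will use the convex functions
$$G_k(x)=\frac1{\mu_k}\int_{(0,r_k]}(x-z)^+\,m(dz).$$
Each vanishes on $(-\infty,0]$, is strictly increasing on $(0,\infty)$, and has
Lipschitz constant $1$. Also $0\le x^+-G_k(x)\le r_k$. With $G_k'$ the left
derivative, \eqref{occ} and the It\^o--Tanaka formula give
\begin{equation}\label{Gito}
dG_k(X)=G_k'(X)\,dX+\frac1{2\mu_k}1_{(0,r_k]}(X)\,dt.
\end{equation}

The first estimate says that if $X$ gets ahead of $Y$ on a marked excursion,
then $Y$ must often be negative while $X$ is small and positive.

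\begin{lemma}\label{L-lower}
For every stopping time $\rho\le\tau$ and every $k$,
$$\E[\xi_\rho H_\rho]\le r_k+\frac1{2\mu_k}\,
\E\int_0^\tau\xi_t1_{(Y_t<0<X_t\le r_k)}\,dt.$$
\end{lemma}

\begin{proof}
Let $D=G_k(X)-G_k(Y)$. We claim that $\ell^0_\tau(D)=0$. Where $X>0$, we have
$D=0$ only if $X=Y$. By \eqref{absorb}, $d\ell^0(D)$ gives no mass to
$\{X>0\}\cap[0,\tau]$. Where $X\le0$, the non-negative semimartingale
$G_k(X)-D^+$ vanishes and $D\le0$. So by \eqref{pos} and \eqref{Gito},
$$\tfrac12\,1_{(X\le0)}\,d\ell^0(D)=1_{(X\le0)}\,dD^+
\le1_{(X\le0)}\,dG_k(X)=0.$$
This proves the claim.

Since $D>0$ exactly when $X>Y^+$, \eqref{bal} and \eqref{Gito} now give
$$\E[\xi_\rho D_\rho^+]=\frac1{2\mu_k}\E\int_0^\rho\xi_t1_{(X_t>Y_t^+)}
\big(1_{(0,r_k]}(X_t)-1_{(0,r_k]}(Y_t)\big)\,dt.$$
The integrand can be positive only if $Y_t\le0<X_t\le r_k$, and $Y$ spends zero
time at $0$. Finally, $H\le D^++r_k$.
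\end{proof}

The second estimate goes the other way. Fix $\theta\ge1$. For given $k$, set
$T_0=0$ and
$$S_i=\inf\{t\ge T_{i-1}:X_t=\theta r_k\},\qquad T_i=\inf\{t\ge S_i:X_t=0\}.$$
Let $C_k=\bigcup_i(S_i,T_i]$, and note that $X\le\theta r_k$ off $C_k$. Define
$$\kappa_k=\E\int_0^\tau\xi_t1_{(t\notin C_k)}1_{(Y_t<0,\,X_t\in I_k)}\,dt.$$

\begin{lemma}\label{L-sum}
We have
\begin{equation}\label{late}
\E\int_0^\tau1_{(t\in C_k,\,X_t\in I_k)}\,dt\le\frac{2K}\theta\,b_k
\end{equation}
for every $k$, and
\begin{equation}\label{summable}
\sum_kf_k\kappa_k\le32\,\theta K.
\end{equation}
\end{lemma}

\begin{proof}
The upcrossing inequality gives $\sum_i\P(S_i<\tau)\le K/(\theta r_k)$. For
$y\in I_k$ we have $0\le(y-X)^+\le r_k$ on $[S_i,T_i]$. By Tanaka's formula,
$$\E[\ell^y_{T_i\wedge\tau}(X)-\ell^y_{S_i\wedge\tau}(X)]
\le2r_k\,\P(S_i<\tau).$$
Summing over $i$ and integrating over $I_k$ against $m$ proves \eqref{late}.

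For \eqref{summable}, fix $k$ and write $s=s_k$. Let $w(x)=2x^+-G_k(x)$ and
$$\phi(y)=y^-\wedge s+\frac1{m((-s,0))}\int_{(-s,0)}(y^-\wedge|z|)\,m(dz).$$
The function $w$ is non-decreasing and $x^+\le w(x)\le2x^+$. The function
$\phi$ is non-increasing, vanishes on $[0,\infty)$, and is at least $s$ on
$(-\infty,-s]$. By \eqref{occ},
\begin{align*}
dw(X)&\doteq d\ell^0(X)-\frac{1_{(0,r_k]}(X)}{2\mu_k}\,dt,\\
d\phi(Y)&\doteq d\ell^0(Y)-\tfrac12\,d\ell^{-s}(Y)
-\frac{1_{(-s,0)}(Y)}{2m((-s,0))}\,dt.
\end{align*}
Because $\sigma\ge0$,
$$d\angel{w(X),\phi(Y)}=w'(X)\phi'(Y)\sigma(X)\sigma(Y)\,dt\le0.$$

Let $U=w(X)\phi(Y)\ge0$ and $\zeta_t=\xi_t1_{(t\notin C_k)}$. By \eqref{bal},
$$\int_0^\tau\zeta\,dU=(\xi U)_\tau
-\sum_i\big[(\xi U)_{T_i\wedge\tau}-(\xi U)_{S_i\wedge\tau}\big]\ge0.$$
Indeed, the terms with $T_i\le\tau$ are non-positive because $U_{T_i}=0$. At
most one other term is non-zero, and it does not exceed $(\xi U)_\tau$.

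Next, $\xi\,\phi(Y)\,d\ell^0(X)=0$, since $\xi=1_{(Y=0)}$ at
$d\ell^0(X)$-almost every time. The product formula for $U$ therefore yields
\begin{multline*}
\E\int_0^\tau\zeta\,\Big[\frac{\phi(Y)1_{(0,r_k]}(X)}{2\mu_k}
+\frac{w(X)1_{(-s,0)}(Y)}{2m((-s,0))}\Big]\,dt\\
\le\E\int_0^\tau\zeta\,w(X)\,d\ell^0(Y)
\le2\,\E\int_0^\tau X1_{(0<X\le\theta r_k)}\,d\ell^0(Y).
\end{multline*}
Suppose $X\in I_k$ and $Y<0$. If $Y\le-s$, the first term in the brackets is at
least $s/(2\mu_k)=r_kf_k/2$. If $Y>-s$, the second is at least $r_kf_k/4$ by
\eqref{fk}. Hence
$$f_k\kappa_k\le8\,\E\int_0^\tau\frac X{r_k}\,1_{(0<X\le\theta r_k)}
\,d\ell^0(Y).$$
For $x>0$ we have $\sum_k(x/r_k)1_{(x\le\theta r_k)}\le2\theta$. Now sum over
$k$ and use \eqref{ltbd}.
\end{proof}

\begin{proposition}\label{P-origin}
Almost surely, $\int_0^t1_{(X_u=Y_u=0)}\,dH_u=0$ for all $t\le\tau$.
\end{proposition}

\begin{proof}
Suppose that $\E[\xi_\rho H_\rho]=2\delta>0$ for some stopping time
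$\rho\le\tau$. Choose $\theta\ge1$ with $2K/\theta\le\delta$. If
$r_n\le\delta$, then Lemma \ref{L-lower} and \eqref{late} give
$$\sum_{k\ge n}\kappa_k\ge2\delta\mu_n-\frac{2K}\theta\mu_n
\ge\delta\sum_{k\ge n}b_k.$$
This holds for all $n$ from some $n_0$ on. Since $f_k$ is non-decreasing,
summation by parts gives
$$\sum_{k\ge n_0}f_k\kappa_k\ge\delta\sum_{k\ge n_0}f_kb_k=\infty,$$
contrary to \eqref{summable}.

So $\xi_\rho H_\rho=0$ a.s.\ for each $\rho\le\tau$. By \eqref{bal}, the
continuous semimartingale $\int\xi\,dH$ vanishes on $[0,\tau]$. Integrate
$1_{(X=Y=0)}$ against it, and recall that $\xi=1$ on $\{X=Y=0\}$ apart from
countably many times.
\end{proof}

\section{When pathwise uniqueness holds}\label{S-PU}

We first show that a point at which both series diverge is removable.

\begin{proposition}\label{P-remove}
Suppose $\sigma\ge0$, $J_+(a)=J_-(a)=\infty$, and solutions do not separate in
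some punctured neighborhood of $a$. Then they do not separate in $\{a\}$.
\end{proposition}

\begin{proof}
Take $a=0$, and choose $K$ so that solutions do not separate in
$[-K,K]\setminus\{0\}$. After shifting by $S'$ and conditioning on
$\{S'<\infty,\,X_{S'}=Y_{S'}=0\}$, it suffices to show that two solutions
started at $0$ agree on $[0,\tau]$.

Write
$$(X-Y)^+=H+H',\qquad H'=(Y^--X^-)^+.$$
The processes $-Y$ and $-X$ are solutions, driven by $-W$, for the reflected
coefficient and the reflected measure. Since $J_-(0)=\infty$, Proposition
\ref{P-origin} applies to $H'$ as well as to $H$. By \eqref{absorb},
$d\ell^0(X-Y)$ gives no mass to $\{X\ne0\}\cap[0,\tau]$. Therefore
$$\tfrac12\,\ell^0_\tau(X-Y)=\int_0^\tau1_{(X_t=Y_t=0)}\,d(H+H')_t=0.$$
By Tanaka's formula, $\E|X_{t\wedge\tau}-Y_{t\wedge\tau}|=0$ for every $t$.
\end{proof}

Say that a function $\sigma_I$ on an interval $I$ satisfies \emph{Le Gall's
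condition} if it is bounded below by a positive constant and
$$|\sigma_I(x)-\sigma_I(y)|^2\le|\varphi(x)-\varphi(y)|,\qquad x,y\in I,$$
for some bounded non-decreasing $\varphi$. On a compact interval the displayed
inequality holds for functions of bounded variation and for functions that are
H\"older continuous of order $1/2$. Le Gall's theorem (\cite{LG}; see also
\cite[Theorem IX.3.5]{RY}) states that pathwise uniqueness holds for
$dX=\sigma_I(X)\,dW$ when the condition holds with $I=\R$.

\begin{theorem}\label{T-main}
Let $\sigma\ge0$. Suppose there is a closed countable set $F$ such that, on
each compact interval $I$ disjoint from $F$, $\sigma$ is a.e.\ equal to a
function $\sigma_I$ satisfying Le Gall's condition. For any $x_0$, the
following are equivalent.
\begin{enumerate}
\item[(a)] Pathwise uniqueness holds from $x_0$.
\item[(b)] There is a strong solution from $x_0$.
\item[(c)] $\nu=0$, and $J_+(a)=J_-(a)=\infty$ for every $a\in F$.
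\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (a) and (b) was noted in Section \ref{S-law}. Theorems
\ref{T-point} and \ref{T-sing} show that (b) implies (c).

Assume (c). Since $\nu=0$, solutions spend zero time in Lebesgue null sets.
While in a compact interval $I$ disjoint from $F$, they therefore solve
$dX=\sigma_I(X)\,dW$. Extend $\sigma_I$ to $\R$ by its values at the endpoints
of $I$. By Le Gall's theorem and localization, solutions do not separate in the
interior of $I$.

Let $O$ be the union of all open intervals with rational endpoints in which
solutions do not separate. They do not separate in $O$, and $O^c$ is a closed
subset of $F$. If $O^c$ is not empty, then by Baire's theorem it has an
isolated point $a$. By Proposition \ref{P-remove}, solutions do not separate in
a full neighborhood of $a$. Then $a\in O$, a contradiction. So $O=\R$, and
taking $S=0$ in the definition gives (a).
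\end{proof}

In the next statement, $\asymp$ means that the ratio of the two sides stays
between positive constants as $x\downarrow0$.

\begin{corollary}\label{C-ex}
Suppose $\sigma$ is positive and $C^1$ on $\R\setminus\{0\}$, $\sigma(0)=0$,
and $\sigma^{-2}$ is locally integrable. Let $\nu=\gamma\delta_0$. If
$\gamma>0$, pathwise uniqueness fails. If $\gamma=0$, we have the following.
\begin{enumerate}
\item[(i)] If $\sigma(x)\asymp\sigma(-x)$, pathwise uniqueness holds.
\item[(ii)] If $\sigma(x)\asymp x^{\alpha_+}$ and
$\sigma(-x)\asymp x^{\alpha_-}$ with $\alpha_\pm<1/2$, pathwise uniqueness
holds if and only if $\alpha_+=\alpha_-$.
\item[(iii)] If $\sigma(x)\asymp1$ and $\sigma(-x)\asymp(\log(1/x))^{-p}$ with
$p>0$, pathwise uniqueness holds if and only if $p\le1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{T-main} with $F=\{0\}$. Part (i) follows from the last
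assertion of Lemma \ref{L-series}.

For (ii), by (i) and reflection we may suppose $\alpha_+<\alpha_-$. Then
$m((0,r])\asymp r^{1-2\alpha_+}$ and $m([-r,r])\asymp r^{1-2\alpha_-}$. Hence
$s(r)\asymp r^{(1-\alpha_+)/(1-\alpha_-)}$. The exponent exceeds $1$, so
$J_+(0)<\infty$.

In (iii), $J_-(0)=\infty$ by Lemma \ref{L-series}. We have $m((0,r])\asymp r$
and $m([-r,r])\asymp r(\log(1/r))^{2p}$, so $s(r)\asymp r(\log(1/r))^{-p}$.
Since $b_k/\mu_k$ is bounded below, $J_+(0)$ converges or diverges with
$\sum k^{-p}$.
\end{proof}

\begin{remark}
Part (i) contains \cite[Theorem 1.2]{BBC}. For Problem 1 of \cite{BBC}, take
$\sigma(x)=(x^2/(1+x^2))^{\alpha_\pm/2}$ for $\pm x\ge0$, with
$0<\alpha_+<\alpha_-<1/2$. This coefficient is bounded, continuous, and smooth
and positive off $0$. By (ii), solutions that spend zero time at $0$ are not
pathwise unique.
\end{remark}

\begin{remark}
Le Gall's condition was used only to rule out separation off $F$. Any other
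local uniqueness criterion, such as that of Yamada and Watanabe, can take its
place. Some such hypothesis is needed: the coefficients in \cite{Barlow} have
$\nu=0$ and, by Lemma \ref{L-series}, $J_\pm\equiv\infty$. When $F$ is
uncountable the conditions in (c) are still necessary, but we make no claim
about their sufficiency.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Barlow} M.T. Barlow, One-dimensional stochastic differential equations
with no strong solution. \emph{J. London Math. Soc.} \textbf{26} (1982),
335--347.

\bibitem{Bass} R.F. Bass, A stochastic differential equation with a sticky
point. \emph{Electron. J. Probab.} \textbf{19} (2014), no.~32, 1--22.

\bibitem{BBC} R.F. Bass, K. Burdzy, and Z.-Q. Chen, Pathwise uniqueness for a
degenerate stochastic differential equation. \emph{Ann. Probab.} \textbf{35}
(2007), 2385--2418.

\bibitem{Bertoin} J. Bertoin, Regularity of the half-line for L\'evy processes.
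\emph{Bull. Sci. Math.} \textbf{121} (1997), 345--354.

\bibitem{BA} A. Beurling and L. Ahlfors, The boundary correspondence under
quasiconformal mappings. \emph{Acta Math.} \textbf{96} (1956), 125--142.

\bibitem{BS} A.N. Borodin and P. Salminen, \emph{Handbook of Brownian Motion:
Facts and Formulae}, 2nd ed. Birkh\"auser, 2002.

\bibitem{Cherny} A.S. Cherny, On the uniqueness in law and the pathwise
uniqueness for stochastic differential equations. \emph{Theory Probab. Appl.}
\textbf{46} (2002), 406--419.

\bibitem{Chit} R. Chitashvili, On the nonexistence of a strong solution in the
boundary problem for a sticky Brownian motion. \emph{Proc. A. Razmadze Math.
Inst.} \textbf{115} (1997), 17--31.

\bibitem{EP} H.-J. Engelbert and G. Peskir, Stochastic differential equations
for sticky Brownian motion. \emph{Stochastics} \textbf{86} (2014), 993--1021.

\bibitem{FGS} T. Fattler, M. Grothaus, and N. Steil, Construction of distorted
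Brownian motion with permeable sticky behaviour on sets with Lebesgue measure
zero. arXiv:2410.13814.

\bibitem{HCA} H. Hajri, M. \c{C}a\u{g}lar, and M. Arnaudon, Application of
stochastic flows to the sticky Brownian motion equation. arXiv:1603.07456.

\bibitem{IM} K. It\^o and H.P. McKean, Jr., \emph{Diffusion Processes and their
Sample Paths}. Springer, 1965.

\bibitem{Jaf} L.A. Jafarova, Sticky Brownian motion with a locally finite
atomic sticky measure. arXiv:2609.24740.

\bibitem{Kurtz} T.G. Kurtz, The Yamada--Watanabe--Engelbert theorem for general
stochastic equations and inequalities. \emph{Electron. J. Probab.} \textbf{12}
(2007), 951--965.

\bibitem{LG} J.-F. Le Gall, Applications du temps local aux \'equations
diff\'erentielles stochastiques unidimensionnelles. \emph{S\'eminaire de
Probabilit\'es XVII}, 15--31. Springer, 1983.

\bibitem{LJR} Y. Le Jan and O. Raimond, Integration of Brownian vector fields.
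\emph{Ann. Probab.} \textbf{30} (2002), 826--873.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian
Motion}, 3rd ed. Springer, 1999.

\bibitem{Sieg} D. Siegmund, The equivalence of absorbing and reflecting barrier
problems for stochastically monotone Markov processes. \emph{Ann. Probab.}
\textbf{4} (1976), 914--924.

\bibitem{Ts} B. Tsirelson, Triple points: from non-Brownian filtrations to
harmonic measures. \emph{Geom. Funct. Anal.} \textbf{7} (1997), 1096--1142.

\bibitem{W97} J. Warren, Branching processes, the Ray--Knight theorem, and
sticky Brownian motion. \emph{S\'eminaire de Probabilit\'es XXXI}, 1--15.
Springer, 1997.

\bibitem{W99} J. Warren, On the joining of sticky Brownian motion.
\emph{S\'eminaire de Probabilit\'es XXXIII}, 257--266. Springer, 1999.

\bibitem{WW} J. Warren and S. Watanabe, On spectra of noises associated with
Harris flows. \emph{Adv. Stud. Pure Math.} \textbf{41} (2004), 351--373.

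\end{thebibliography}

\end{document}
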